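# Proofs of chaos in the balanced two-photon Dicke model with qubit dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three routes to chaos have been observed numerically in the semiclassical two-photon Dicke model with cavity and qubit dissipation, for ten qubits. We treat the same equations analytically, for every qubit number $N$. If the dephasing rate exceeds a quarter of the qubit decay rate, the superradiant state has a triple-zero bifurcation. Near it we prove the occurrence of period-doubling cascades, intermittency, attracting quasi-periodic tori and chaotic attractors, all coexisting with a stable normal state. For weaker dephasing we find a further kind of chaos: a Lorenz attractor, which persists on an open set of parameters and has no periodic windows. We also prove that any qubit decoherence keeps every trajectory bounded, at any coupling.

***Keywords:*** two-photon Dicke model; qubit dissipation; triple-zero bifurcation; Lorenz attractor

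## I. Introduction

In the two-photon Dicke model, $N$ qubits exchange pairs of photons with one cavity mode. At strong coupling its discrete spectrum collapses [2]. With cavity loss alone, the semiclassical photon number can still diverge [3]. Two-photon loss [4] and Kerr interactions [5] have been proposed as remedies. Garbe *et al.* [6] included qubit decay and dephasing and obtained the fixed points of the mean-field equations. They found a region, phase I, in which none is stable.

Classical chaos was found in the one- and two-photon models with unbalanced couplings [7,3]. Li and Chesi [1] then showed that qubit dissipation allows it at balanced coupling. Integrating the equations in phase I for $N=10$, they observed period doubling, intermittency and quasi-periodicity. They saw neither divergence nor coexisting attractors. These findings are numerical, and to our knowledge no proof of chaos or of boundedness has been given for this model.

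Here we supply such proofs for every $N$, and we find two phenomena not reported in Ref. [1]: chaos below the instability of the normal phase, and chaos that survives all small changes of the parameters. The method is to locate degenerate fixed points of the full equations. The link between triple instabilities and chaos is due to Arneodo *et al.* [8], and was made rigorous in Refs. [9,10]. Reductions to the Lorenz equations go back to Haken's laser analogy [11] and to the normal forms of Ref. [12].

Section II introduces the model, proves boundedness and linearizes the superradiant state. Section III treats the routes to chaos. Section IV places them in the phase diagram, and Sec. V concludes.

## II. The model

The Hamiltonian is
$$
\hat H=\omega_0\hat a^\dagger\hat a+\frac{\omega_q}{2}\sum_{j}\hat\sigma_z^{(j)}+\frac{g}{\sqrt N}\sum_j\hat\sigma_x^{(j)}(\hat a^2+\hat a^{\dagger2}).
$$
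Photon loss, qubit decay and dephasing have rates $\kappa,\Gamma_\downarrow,\Gamma_\phi$, in the conventions of Ref. [1]. Let $(x,y,z)$ be the Bloch vector per qubit, and let $X=\langle\hat a^2+\hat a^{\dagger2}\rangle$, $Y=i\langle\hat a^2-\hat a^{\dagger2}\rangle$ and $Z=2\langle\hat a^\dagger\hat a\rangle+1$. We abbreviate
$$
k=2\kappa,\quad w=2\omega_0,\quad \omega=\omega_q,\quad \gamma=4\Gamma_\phi+\Gamma_\downarrow,\quad b=2\Gamma_\downarrow,
$$
$$
G=g\sqrt N,\quad D=k^2+w^2,\quad Q=\gamma^2+\omega^2 .
$$
Throughout, $\kappa,\omega_0,\omega_q,g>0$. The mean-field equations [1,6] read
$$
\begin{aligned}
\dot X&=-kX-wY, & \dot x&=-\gamma x-\omega y,\\
\dot Y&=-kY+wX+4GxZ, & \dot y&=\omega x-\gamma y-(2G/N)Xz,\\
\dot Z&=-k(Z-1)+4GxY, & \dot z&=(2G/N)Xy-b(z+1).
\end{aligned}\tag{1}
$$

Physical states form the set $\mathcal D$ on which $Z>0$ and both $E=1-x^2-y^2-z^2$ and $F=Z^2-X^2-Y^2-1$ are nonnegative. Equations (1) give
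$$
\dot E+bE=(2\gamma-b)(x^2+y^2)+b(1+z)^2,\qquad
\dot F+\frac{2kZ}{Z+1}F=\frac{2k(X^2+Y^2)}{Z+1}.
$$
Since $2\gamma\ge b$, the set $\mathcal D$ is forward invariant. For $b>0$, integrating from $t=-\infty$ shows that every compact invariant set in $\{Z>0\}$ lies in $\mathcal D$. The attractors constructed below are therefore physical.

**Theorem 1.** *If $\Gamma_\downarrow+\Gamma_\phi>0$, there is a constant $Z_*$, depending only on the parameters, such that every solution in $\mathcal D$ satisfies $Z(t)\le Z_*$ for all large $t$.*

*Proof.* In $\mathcal D$ we have $-(k+4G)Z\le\dot Z\le4GZ$, so solutions exist for all $t\ge0$. Fix $T$ with $e^{4G/\gamma-kT}<1/2$. We claim that there is a $Z_0$ such that $Z(0)\ge Z_0$ implies $Z(T)\le Z(0)/2$.

Otherwise there are solutions with $Z_n(0)\to\infty$ and $Z_n(T)>Z_n(0)/2$. The functions $x_n$ and $(X_n,Y_n,Z_n)/Z_n(0)$ are uniformly Lipschitz on $[0,T]$. Along a subsequence they converge uniformly to $\bar x$ and $(\bar X,\bar Y,\bar Z)$, while $y_n\to\bar y$ weakly in $L^2$. The limits obey the $x$ equation, and the cavity equations without the constant source $k$. Also $\bar Z>0$.

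The $z$ equation bounds $\int X_ny_n\,dt$ uniformly over all subintervals. Dividing by $Z_n(0)$ gives $\bar X\bar y=0$ almost everywhere. A Lipschitz function has zero derivative almost everywhere on its zero set. Hence, almost everywhere on $\{\bar X=0\}$, the first cavity equation gives $\bar Y=0$, and the second then gives $\bar x=0$.

Thus $\bar x\bar y=0$ almost everywhere, so $d\bar x^2/dt=-2\gamma\bar x^2$ and $|\bar x|\le e^{-\gamma t}$. From $d\bar Z/dt\le(4G|\bar x|-k)\bar Z$ we obtain $\bar Z(T)<1/2$, a contradiction. Iterating the claim proves the theorem with $Z_*=Z_0e^{8GT}$. ∎

From now on $b>0$. The normal state (NP) has $Z=1$ and $z=-1$, and is stable for $g^2<g_{t1}^2=DQ/(8w\omega)$ [6]. At a superradiant fixed point (SP) write $Z=1/\zeta$ and $z=-1/(1+\rho)$. Equations (1) give $(4Gx)^2=D(1-\zeta)$ and $(2GX/N)^2=\rho Qb/\gamma$, together with
$$
\frac1\zeta=1+\frac{\rho}{\beta(1+\rho)},\qquad
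\frac{g_{t1}^2}{g^2}=|z|\Big(1+\frac{1-|z|}{\beta}\Big),\qquad
\beta=\frac{w\gamma}{2N\omega b}.\tag{2}
$$

The cavity and the spin are coupled only through $X$ and $x$. For perturbations proportional to $e^{st}$, the two columns of Eq. (1) give
$$
\frac{\delta X}{X}=\frac{D(s+2k-k\zeta)}{(s+k)(s^2+2ks+D\zeta)}\,\frac{\delta x}{x},
$$
$$
\frac{\delta x}{x}=\frac{Q(s+b-b\rho)}{(s+b)(s^2+2\gamma s+Q)+\rho Qb(s+\gamma)/\gamma}\,\frac{\delta X}{X}.
$$
The denominators are the characteristic polynomials of the two $3\times3$ blocks. The characteristic polynomial of SP is therefore
$$
\begin{aligned}
P(s)={}&(s+k)(s^2+2ks+D\zeta)\big[(s+b)(s^2+2\gamma s+Q)+\rho Qb(s+\gamma)/\gamma\big]\\
&-DQ\,(s+2k-k\zeta)(s+b-b\rho).
\end{aligned}\tag{3}
$$
In particular, $P(0)=2kbDQ(\zeta+\rho-1)$. The SP branch folds at
$$
\zeta=1-\rho,\qquad \beta=\frac{1-\rho}{1+\rho},\qquad g^2=(1-\rho^2)g_{t1}^2 .\tag{4}
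$$

## III. Routes to chaos

We call an invariant measure *physical* if it gives the time averages for a set of initial states of positive volume.

**Theorem 2.** *Fix any $N\ge1$ and any $\Gamma_\phi>\Gamma_\downarrow/4>0$. There is a parameter point $(\kappa,\omega_0,\omega_q,g)$ with $g<g_{t1}$ such that each of the following occurs in every neighborhood of it:*

*(i) an infinite period-doubling cascade of stable limit cycles, along a parameter arc that ends with a Smale horseshoe;*

*(ii) a physical measure with a positive Lyapunov exponent, for a subset of such an arc with positive length;*

*(iii) type-I intermittency, in the precise sense of Sec. III B;*

*(iv) an attracting two-dimensional torus with quasi-periodic flow.*

The parameter point comes from the following lemma.

**Lemma 1.** *Under these assumptions, for every small $\rho>0$ there is a fold (4) with a triple zero eigenvalue and three stable eigenvalues. On its center manifold the flow is*
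$$
\dddot v=\mu_0+\mu_1\dot v+\mu_2\ddot v+c_0v^2+c_1v\dot v+c_2v\ddot v+\cdots,\tag{5}
$$
*where the dots denote the other nonlinear terms. Here $c_0\neq0$ and $c_1c_2>0$, and $\mu_0,\mu_1,\mu_2$ are independent functions of $(\kappa,\omega_0,\omega_q,g)$.*

*Proof. Existence.* Put $\chi=2-b/\gamma$ and $n=2Nb/\gamma$. The assumption on the rates means $\chi>1$. If $1/D$ and $1/Q$ are $O(\rho)$ and $1-\zeta=\rho+O(\rho^2)$, Eq. (3) gives
$$
\frac{P(s)}{DQ}=s(s+k)(s+b)\Big[\frac{s+2k}{D}+\frac{s+2\gamma}{Q}\Big]+\rho s\,[s+b-\chi(s+k)]+O(\rho^2).\tag{6}
$$
Parametrize the folds by $(\rho,k,M)$, with $Q=(1+n^{-2})/(\rho M)$. Since $w=n\beta\omega$, we have $D/Q\to n^2$ as $\rho\to0$. The function $P/(\rho DQ)$ extends analytically to $\rho=0$, where it equals
$$
s\big[M(s+\lambda)(s+k)(s+b)+s+b-\chi(s+k)\big],\qquad \lambda=\frac{2(n^2\gamma+k)}{n^2+1}.
$$
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $\lambda,k,b$. A triple zero requires
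$$
Me_2=\chi-1,\qquad Me_3=\chi k-b.\tag{7}
$$
The first equation fixes $M>0$. The second becomes $\chi k-b=(\chi-1)H$, with $H=(\lambda^{-1}+k^{-1}+b^{-1})^{-1}$.

The left side is smaller than the right at $k=b/\chi$, and larger at $k=b$. Because $k\,d\lambda/dk\le\lambda$, we have $dH/dk\le H/k<1$, so the root is unique and simple. The implicit function theorem continues it to small $\rho>0$. It also shows that $(P'(0),P''(0))$ has rank two as a function of $(k,M)$.

*Other eigenvalues.* As $\rho\to0$, a fourth root tends to $-e_1$. By the $s^5$ and $s^4$ coefficients of $P$, the last two roots have sum tending to $\lambda-2k-2\gamma<0$ and product tending to $+\infty$. All three are stable.

*Coordinates.* Both $3\times3$ blocks of the Jacobian are invertible, so a null vector is determined by $\delta x$. The zero eigenvalue thus has a single Jordan block. Its eigenvector is tangent to the SP branch, and so has $\delta z\neq0$.

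Consequently $z,\dot z,\ddot z$ are coordinates on the center manifold, and the flow is a scalar third-order equation. Let $v$ be the deviation of $z$ from the fold. At a fixed point, the partial derivatives of the right side of this equation are minus the coefficients of the cubic factor of $P$ that holds the three small roots.

*Nondegeneracy.* Follow the SP branch by varying $g$ alone. By Eq. (2), $g$ has a quadratic extremum at the fold, and there
$$
\frac{d(\zeta+\rho)}{d\rho}=\frac{2\rho}{1+\rho}\neq0 .
$$
So $P(0)$ has a simple zero along the branch, which gives $c_0\ne0$. A parameter-dependent shift of $v$ then removes the term linear in $v$ and yields Eq. (5).

Differentiating the fixed-point equation twice along the branch gives $\partial\mu_0/\partial g\neq0$. On the folds $\mu_0=0$, and $(\mu_1,\mu_2)$ has rank two by the first step. The three parameters are therefore independent.

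*The sign of $c_1c_2$.* Along the branch write $\rho=\rho_*(1+\xi)$, where $\rho_*$ is the fold value. By Eqs. (6) and (7), as $\rho_*\to0$,
$$
\frac{P}{\rho_*DQM}\to s\,[s^2(s+e_1)-\xi(e_2s+e_3)].
$$
To first order in $\xi$, the cubic factor of this limit is
$$
s^3-\xi\,\frac{e_1e_2-e_3}{e_1^2}\,s^2-\xi\,\frac{e_3}{e_1}\,s .
$$
Both fractions are positive. They are the limits of $c_2$ and $c_1$, up to the common factor $d\xi/dv$. ∎

The center manifold can be taken as smooth as needed. Nearby trajectories converge to trajectories on it, through a $C^1$ projection [13]. Attractors and basins of positive volume therefore carry over to Eqs. (1).

Fix a small $\rho$. Set $\mu_1=-\Omega^2$ and $v=\Omega^3V/c_0$, and use the time $\Omega t$. Equation (5) becomes
$$
\begin{aligned}
\dddot V+\delta\ddot V+\dot V={}&\mu+V^2+\epsilon_1V\dot V+\epsilon_2V\ddot V+\epsilon_3\dot V\ddot V\\
&+O(\Omega^2)\dot V^2+O(\Omega^3)V^3+O(\Omega^4).
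\end{aligned}\tag{8}
$$
Here $\mu$ and $\delta$ are free parameters, $\epsilon_1=\Omega c_1/c_0$, $\epsilon_2=\Omega^2c_2/c_0$ and $\epsilon_3=O(\Omega^3)$. The last remainder is small with its derivatives on compact sets.

### A. Period-doubling bifurcation

We first show that the flow contains the quadratic family $f_a(\xi)=a-\xi^2$. The rescaling follows the usual treatment of homoclinic bifurcations [14], adapted to allow a degenerate splitting.

**Lemma 2.** *Every neighborhood of the point in Lemma 1 contains parameter arcs, labeled by $j$ and parametrized by $a\in[-4,4]$, with the following property. In suitable coordinates, first-return maps $T_{j,a}(\xi,\eta)$ of the flow converge to $(f_a(\xi),0)$ as $j\to\infty$. The convergence is $C^3$ in $(a,\xi,\eta)$ on compact sets.*

*Proof. A homoclinic loop.* Put $\Omega=0$ and $\mu=-c^2/2$. At $\delta=0$, Eq. (8) is the Michelson equation for $-2V$. Its fixed points $O_\pm$, at $V=\pm c/\sqrt2$, are saddle-foci. We use three known facts at $c_K=15\sqrt{22/19^3}$ (see Refs. [15,9] and Sec. 5 of Ref. [10]):

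(a) A branch of the one-dimensional manifold $W^u(O_+)$ connects to $O_-$.

(b) The two-dimensional manifolds $W^u(O_-)$ and $W^s(O_+)$ cross topologically transversally.

(c) The connection in (a) has codimension two. We need only that it does not persist for all nearby $(c,\delta)$.

By (c) and analyticity, there is a ray from $(c_K,0)$ into $\delta>0$ along which $W^u(O_+)$ misses $W^s(O_-)$. The mismatch tends to zero with a limiting direction.

Straighten the local invariant manifolds of $O_-$, and follow $W^u(O_+)$ until it leaves a small cylinder around the stable axis. As $\delta\to0$, the passage time diverges while the angular velocity stays away from zero. The exit point therefore winds infinitely often, approaching the circle in $W^u(O_-)$. By (b), it passes from one side of $W^s(O_+)$ to the other in every late turn. Hence the splitting $S$ of a loop from $O_+$ to itself changes sign on compact segments of the ray with arbitrarily small $\delta>0$.

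If $\lambda_u$ is the unstable eigenvalue of $O_+$, the trace gives the saddle index
$$
\nu=\frac{|\mathrm{Re}\,\lambda_s|}{\lambda_u}=\frac12+\frac{\delta}{2\lambda_u}.
$$
A resonance requires a positive multiple of $2\nu$ to be an integer. We can thus choose a segment on which $1/2<\nu<1$ and there is no resonance up to any prescribed order.

These properties persist for small $\Omega$, along an analytic arc of physical parameters with coordinate $\ell$. Up to a nonvanishing factor, $S$ equals the splitting in the analytic system (1). Since it changes sign, it has a zero of finite odd order $m$, which we place at $\ell=0$.

*The return map.* By the Sternberg–Takens theorem [16], the flow near $O_+$ is linear in $C^6$ coordinates that depend smoothly on $\ell$. After normalizing time it reads $\dot r=-\nu r$, $\dot\varphi=\varpi$, $\dot h=h$. Take a section $\varphi=\text{const}$ through the loop. Composing the linear passage with the diffeomorphism along the loop gives
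$$
\bar h=S(\ell)+Ar\,h^\nu\cos(\varpi\ln h+\varphi_0)+O(h^{2\nu}),\qquad \bar r=r_0+O(h^\nu),
$$
with $Ar_0\neq0$. The remainders keep their order under $\partial_r$ and $h\partial_h$. Each $\partial_\ell$ costs at most a factor $|\ln h|$.

Let $h_j\to0$ be the maxima of $h^\nu\cos(\varpi\ln h+\varphi_0)$ at $\ell=0$. For $\ell=O(h_j^{\nu/m})$, the implicit function theorem gives a point $(r_*,h_*)$, with $h_*\sim h_j$, at which $\bar r=r$ and $\partial_h\bar h=0$. At this point define $K=-2/\partial_h^2\bar h$, so that $|K|\asymp h_j^{2-\nu}$. Set
$$
h=h_*+K\xi,\qquad r=r_*+h_j^{3/2-\nu}\eta,\qquad a=\frac{\bar h(r_*,h_*)-h_*}{K}.
$$
Taylor's formula yields
$$
\bar\xi=a-\xi^2+O(h_j^{\nu-1/2}+h_j^{1-\nu}),\qquad \bar\eta=O(h_j^{\nu-1/2}),
$$
with the same bounds for derivatives in $\xi$ and $\eta$.

Finally, $Ka=S(\ell)+v_j(\ell)$, where $|v_j|\asymp h_j^\nu$ and $v_j^{(i)}=O(h_j^\nu|\ln h_j|^i)$. As $m$ is odd, $a$ vanishes at some $|\ell|\asymp h_j^{\nu/m}$. There $|S'|\asymp h_j^{\nu-\nu/m}$ dominates $v_j'$. So $a\in[-4,4]$ is a coordinate on a short subarc, on which the first three derivatives of $\ell(a)$ are $O(h_j^{2-2\nu})$. This absorbs the logarithms, so the remainders are also small with their $a$-derivatives. ∎

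*Proof of (i).* Consider the rectangle $|\xi|\le3$, $|\eta|\le1$, for large $j$. The maps $T_{j,a}$ contract area. They send the sides $|\xi|=3$ outside the rectangle, and their images avoid $|\eta|=1$. At $a=-4$ the rectangle is mapped off itself. At $a=4$ the map is a horseshoe, since $|f_4'|\ge2$ wherever $|f_4|\le3$.

Yorke and Alligood [17] proved that an area-contracting $C^1$ family that forms a horseshoe in this way contains a cascade. This is a connected branch of periodic orbits of periods $p,2p,4p,\dots$, with no multiplier outside the unit circle. ∎

*Proof of (ii).* Berger's theorem [18] extends those of Benedicks–Carleson and Mora–Viana. It states that every family $C^2$-close to $(f_a(\xi),0)$ has a physical SRB measure, hence a positive exponent, for a set of $a$ of positive length. It applies to $T_{j,a}$ for large $j$. The return times are bounded at fixed $j$, so the conclusion passes to the flow. ∎

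### B. Intermittency

The map $f_a$ acquires a period-three cycle in a saddle-node bifurcation at $a=7/4$. A *laminar phase* is a run of consecutive returns in a fixed small neighborhood of that cycle [19]. Write $a=7/4-d$. The precise form of (iii) is as follows.

*There is a constant $C$ such that, for all small $0<d_1<d_2$ and all large $j$, the following holds for $d\in[d_1,d_2]$. Almost every orbit of $T_{j,a}$ in the trapping rectangle $[-1.6,1.8]\times[-1,1]$ has infinitely many laminar phases with length between $C^{-1}d^{-1/2}$ and $Cd^{-1/2}$, each ending in a burst out of the neighborhood.*

*Proof.* At $a=7/4$, the cycle has a point $p\approx0.055$, and $(-p,p)$ lies in its immediate basin. The interval $J=(-0.04,0.04)$ contains both $0$ and $f_a^3(0)=7/256$. For small $d>0$, every orbit starting in $\bar J$ therefore crosses the whole saddle-node bottleneck, which takes $\asymp d^{-1/2}$ iterates. For $d\in[d_1,d_2]$ and large $j$, the same holds for $T_{j,a}$ on $J\times[-1,1]$. It remains to show that almost every orbit enters this strip infinitely often.

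Suppose a nonrepelling cycle of $f_a$ avoids $J$. By Singer's theorem [20], a component $B$ of its immediate basin contains $0$. Then $B$ contains half of $J$, and hence all of $J$, because $f_a$ is even. So $f_a^3(B)\subset B$, and the period divides three. This is impossible, since there is no three-cycle for $d>0$ and the fixed points repel.

By Mañé's theorem [20], $f_a$ is then uniformly expanding on the set of orbits that avoid $J$. This set is nowhere dense. Thus every interval of a given length has a point that enters $J$ within a bounded time. Both properties persist, uniformly for $d\in[d_1,d_2]$, for nearly horizontal curves under $T_{j,a}$.

Suppose the points that never enter the strip had a density point on a horizontal line. Expansion and bounded distortion would then produce a nearly horizontal curve of definite length, none of whose points enters the strip. This contradicts the previous paragraph. So these points have zero area, and so do their preimages. ∎

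### C. Quasi-periodicity

*Proof of (iv).* At $\mu=\delta=0$, Eq. (8) has eigenvalues $0,\pm i$. Let $\mathcal N$ denote its right side, and put
$$
V=u+A+\bar A,\qquad \dot V=i(A-\bar A),\qquad \ddot V=-(A+\bar A).
$$
Then $\dot u=\mathcal N$ and $\dot A=iA-\mathcal N/2$. Remove the nonresonant terms by a near-identity change of variables that contains only nonresonant monomials. With $p=|A|^2$, the cubic normal form is
$$
\dot u=u^2+Cp+\alpha_1u^3+\alpha_2up,\qquad
\dot p=2p\,(-u/\theta+\alpha_3u^2+\alpha_4p),\tag{9}
$$
where $C=2+O(\Omega^2)$ and $1/\theta=1-\epsilon_2/2$.

*The stability coefficient.* Restore $\mu$ and $\delta$, both of order $\sigma^2$, with $\sigma$ small and $\mu<0$. After a small shift of $u$, set $u=\sigma U$ and $p=\sigma^2I$. In the time $\sigma t$,
$$
\begin{aligned}
U'&=U^2+C(I-1)+\sigma(\alpha_1U^3+\alpha_2UI)+O(\sigma^2),\\
I'&=2I\,[-U/\theta+\sigma(\tau+\alpha_3U^2+\alpha_4I)]+O(\sigma^2),
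\end{aligned}
$$
where $\tau$ is tuned freely by $\delta$. At $\sigma=0$ this system has the integrating factor $I^{\theta-1}$ and a center at $(0,1)$. Over the interior of each oval, $\iint I^{\theta-1}[U^2+C(I-1)]\,dU\,dI=0$.

Using this identity, the first-order change of energy per turn is proportional to the weighted divergence
$$
\iint I^{\theta-1}(\tau'+LU^2)\,dU\,dI.\tag{10}
$$
Here $\tau'=2\theta\tau+\alpha_2+2(\theta+1)\alpha_4$, and
$$
L=\underbrace{3\alpha_1+2\alpha_3-\frac{\alpha_2+4\alpha_4}{C}}_{L_0}+2(\theta-1)\Big(\alpha_3-\frac{\alpha_4}{C}\Big).
$$

*Its sign.* Up to $O(\Omega^2)$, the angular harmonics of the quadratic part of $\mathcal N$ are
$$
\mathcal N_0=u^2+2p,\qquad \mathcal N_1=(2+i\epsilon_1)uA,\qquad \mathcal N_2=(1+i\epsilon_1)A^2 .
$$
The change of variables adds $\mathcal N_l/(il)$ to $u$ for $l\neq0$, and $-\mathcal N_l/[2i(l-1)]$ to $A$ for $l\neq1$. It therefore changes $V$ and $\dot V$ by
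$$
\Delta V=\frac{3\mathcal N_1}{4i}-\frac{\mathcal N_2}{6i}+\text{c.c.},\qquad
\Delta\dot V=\mathcal N_0+\Big(\frac{\mathcal N_1}{4}-\frac{\mathcal N_2}{3}+\text{c.c.}\Big).\tag{11}
$$
In the first harmonic of $(2V+\epsilon_1\dot V)\Delta V+\epsilon_1V\Delta\dot V$, the coefficients of $u^2A$ and $pA$ have real parts $3\epsilon_1$ and $3\epsilon_1/2$. Hence
$$
\alpha_3=-\tfrac32\epsilon_1+O(\Omega^2),\qquad \alpha_4=-\tfrac34\epsilon_1+O(\Omega^2).
$$

To evaluate $L_0$ we compare divergences. The quadratic part of the divergence of the normal form is $(3\alpha_1+2\alpha_3)u^2+(\alpha_2+4\alpha_4)p$. The divergence of Eq. (8) is $\epsilon_2V+\epsilon_3\dot V+O(\Omega^4)$.

The two differ by the time derivative of the logarithmic Jacobian of the change of variables. That derivative has zero angular mean through second order, because the Jacobian has no resonant linear term. The angular means of $\Delta V$ and $\Delta\dot V$ are exactly $0$ and $u^2+Cp$. The quadratic part is therefore $\epsilon_3(u^2+Cp)+O(\Omega^4)$, which gives $L_0=O(\Omega^4)$. Altogether, by Lemma 1,
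$$
L=-\frac98\,\frac{c_1c_2}{c_0^2}\,\Omega^3+O(\Omega^4)<0
$$
for small $\Omega$.

*The torus.* Near the center, the weighted mean of $U^2$ grows linearly with the energy of the oval. For small $\tau'>0$, expression (10) therefore has a simple zero, at which it passes from positive to negative. This gives a hyperbolic attracting cycle of the planar system [21], and so an attracting torus once the phase of $A$ is restored.

The attraction rate is of order $\sigma^2$, while the phase-dependent terms can be pushed to any finite order in $\sigma$. For small $\sigma$ the torus thus persists as a $C^2$ attracting manifold [13]. Its rotation number is continuous, nonzero and of order $\sigma$, so it takes irrational values. At those values the flow is quasi-periodic by Denjoy's theorem [20]. ∎

This completes the proof of Theorem 2.

### D. Robust chaos

Chaos in the quadratic family is interrupted by periodic windows. The model also has chaos without them.

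**Theorem 3.** *Fix $R=\Gamma_\phi/\Gamma_\downarrow\in(0,25/32)$ and $w_{\max}>0$. Suppose that $\omega_0/\kappa\le w_{\max}$ and that $\omega_0/(N\kappa)$ is sufficiently small. Then $\omega_q$, $g$ and $\Gamma_\downarrow$ can be chosen so that Eqs. (1) have a Lorenz attractor and no stable fixed point. The attractor carries a physical measure with a positive Lyapunov exponent, and its trapping region contains no stable periodic orbit. All this persists under small changes of the six continuous parameters.*

The hypothesis covers every fixed $N$ in a sufficiently lossy cavity. It also covers every fixed $\omega_0/\kappa$ at large $N$.

*Proof.* Use units with $k=1$, so that $w=\omega_0/\kappa$. Define
$$
\tilde X=-\frac{DX}{4Gw},\qquad \tilde Y=\frac{DY}{4G},\qquad \Lambda=\frac{16G^2}{D},\qquad c=\frac{\Lambda w}{2N}.
$$
In the spin equations, $-2GX/N=c\tilde X$. The cavity equations become
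$$
\dot{\tilde X}=\tilde Y-\tilde X,\qquad
\dot{\tilde Y}=xZ-\tilde Y+w^2(xZ-\tilde X),\qquad
\dot Z=1-Z+\Lambda x\tilde Y .
$$
Choose $\omega=\varepsilon$, $c=\varepsilon(1+\varepsilon^2\hat r)$, $\gamma=\varepsilon^2\hat\gamma$ and $b=\varepsilon^2\hat b$. Substitute
$$
x=\varepsilon\xi,\qquad y=-\varepsilon^2\eta,\qquad z=-1+\varepsilon^2\psi,
$$
$$
\tilde X=\varepsilon\xi+\varepsilon^3X_1,\qquad \tilde Y=\varepsilon\xi+\varepsilon^3Y_1,\qquad Z=1+\varepsilon^2Z_1 .
$$
Let primes denote derivatives in the slow time $\varepsilon^2t$. Up to polynomial terms of order $\varepsilon^2$,
$$
\xi'=\eta-\hat\gamma\xi,\qquad \eta'=-\hat\gamma\eta+\hat r\xi+X_1-\xi\psi,\qquad \psi'=\xi\eta-\hat b\psi,
$$
$$
\dot X_1=Y_1-X_1-\xi',\qquad \dot Y_1=\xi Z_1-Y_1+w^2(\xi Z_1-X_1)-\xi',\qquad \dot Z_1=\Lambda\xi^2-Z_1 .
$$
The fast subsystem has eigenvalues $-1$ and $-1\pm iw$. At its fixed point, $X_1=\Lambda\xi^3-2\xi'/D$.

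Fenichel's theorem [13] gives an attracting invariant three-manifold over any compact set, uniformly for $0\le w\le w_{\max}$. With $W=\psi-\xi^2/2$, the flow on it converges in $C^2$ to
$$
\begin{aligned}
\xi''+(2\hat\gamma+2/D)\,\xi'&=(\hat r-\hat\gamma^2)\xi-\xi W-(\tfrac12-\Lambda)\xi^3,\\
W'&=-\hat bW+(\hat\gamma-\hat b/2)\,\xi^2 .
\end{aligned}\tag{12}
$$

Now take the Lorenz equations for $(x_L,y_L,z_L)$ with the classical parameters $(10,8/3,28)$. In terms of $x_L$ and $V_L=10z_L-x_L^2/2$ they read
$$
\ddot x_L+11\dot x_L=270x_L-x_LV_L-\tfrac12x_L^3,\qquad \dot V_L=-\tfrac83V_L+\tfrac{26}3x_L^2 .\tag{13}
$$
The prescribed ratio $R$ requires $\hat\gamma=(\tfrac12+2R)\hat b$. Choose
$$
T=\frac{6}{D(25-32R)},\qquad \hat b=\frac{8T}{3},\qquad \hat r=\hat\gamma^2+270T^2,\qquad \Lambda=\frac12-\frac{4R}{13}.
$$
All four are positive. Then $W=T^2V_L$ and $\xi=Tx_L/\sqrt{1-2\Lambda}$, with the slow time multiplied by $T$, turn Eqs. (12) exactly into Eqs. (13). The remaining condition, $\varepsilon(1+\varepsilon^2\hat r)=\Lambda w/(2N)$, fixes $\varepsilon$. It is small by hypothesis.

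Tucker's computer-assisted theorem [22] shows that Eqs. (13) have a robust Lorenz attractor. Every $C^2$-close vector field has such an attractor in the same trapping region, with a physical measure, a positive exponent and no stable periodic orbit [22,23]. This applies to the flow on the invariant manifold, also after small changes of the parameters.

Finally, $g^2/g_{t1}^2=c\omega/Q>1$, so Eq. (2) leaves exactly three fixed points. They are the continuations of the three unstable fixed points of Eqs. (13). ∎

## IV. Overall phase diagram

The ranges of $R$ in Theorems 2 and 3 overlap, and together they cover all $R>0$.

**Corollary.** *For every $N\ge1$ and every ratio $\Gamma_\phi/\Gamma_\downarrow>0$, there are parameters for which a set of physical initial states of positive volume evolves chaotically.*

The two constructions occupy different parts of the phase diagram.

| | Theorem 2 | Theorem 3 |
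|---|---|---|
| $\Gamma_\phi/\Gamma_\downarrow$ | $>1/4$ | between $0$ and $25/32$ |
| Cavity loss | $\Gamma_\downarrow/\chi<\kappa<\Gamma_\downarrow$ | $\kappa\gg\omega_q\gg\Gamma_\downarrow$ |
| $N\omega_q/\omega_0$ | $\approx\frac12+2R$ | $\approx\frac12-\frac{4}{13}R$ |
| Coupling | slightly below $g_{t1}$ | slightly above $g_{t1}$ |
| Normal state | stable | unstable (phase I) |
| Dynamics | cascades, intermittency, tori, chaos | robust chaos |

Theorem 2 includes the values $N=10$ and $\Gamma_\phi=\Gamma_\downarrow$ of Ref. [1]. That work used $\kappa=\omega_0$, and there it found chaos only in phase I and no dependence on the initial state. Neither feature is general. At weaker cavity loss, each motion in Theorem 2 coexists with a stable normal state. This extends the bistability of fixed points found in Ref. [6] to tori and chaotic attractors.

The absence of divergence, by contrast, is general. By Theorem 1, all of phase I consists of bounded motion, however weak the qubit decoherence and however strong the coupling.

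## V. Conclusion

For every qubit number, the balanced two-photon Dicke model with qubit dissipation has period-doubling cascades, intermittency and attracting quasi-periodic motion. All three unfold from one degenerate superradiant state. The model also has a robust Lorenz attractor, and its trajectories are always bounded.

These results have limits. The attractors we construct have small amplitude and lie in asymptotic parameter regimes, so we have not verified the particular numerical orbits of Ref. [1]. On the quasi-periodic route we prove that the attracting torus exists, but we do not follow it to its breakdown. All statements concern the mean-field equations (1), and whether these attractors leave signatures in the quantum master equation is not addressed here.

## References

[1] J. Li and S. Chesi, arXiv:2310.20206; Phys. Rev. A **109**, 053702 (2024).

[2] S. Felicetti *et al.*, Phys. Rev. A **92**, 033817 (2015).

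[3] J. Li, R. Fazio, and S. Chesi, New J. Phys. **24**, 083039 (2022).

[4] A. J. Shah, P. Kirton, S. Felicetti, and H. Alaeian, arXiv:2412.14271.

[5] P. Laha, K. Adhikary, S. Banerjee, and P. van Loock, arXiv:2611.26523.

[6] L. Garbe, P. Wade, F. Minganti, N. Shammah, S. Felicetti, and F. Nori, Sci. Rep. **10**, 13408 (2020).

[7] K. Stitely, A. Giraldo, B. Krauskopf, and S. Parkins, Phys. Rev. Research **2**, 033131 (2020).

[8] A. Arneodo, P. Coullet, E. Spiegel, and C. Tresser, Physica D **14**, 327 (1985).

[9] S. Ibáñez and J. A. Rodríguez, J. Differential Equations **208**, 147 (2005).

[10] P. G. Barrientos, S. Ibáñez, and J. A. Rodríguez, J. Dyn. Differ. Equ. **23**, 999 (2011); arXiv:1507.06249.

[11] H. Haken, Phys. Lett. A **53**, 77 (1975).

[12] A. L. Shil'nikov, L. P. Shil'nikov, and D. V. Turaev, Int. J. Bifurcation Chaos **3**, 1123 (1993).

[13] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); J. Differential Equations **31**, 53 (1979).

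[14] I. M. Ovsyannikov and L. P. Shil'nikov, Math. USSR Sb. **58**, 557 (1987); J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge, 1993).

[15] Y. Kuramoto and T. Tsuzuki, Prog. Theor. Phys. **55**, 356 (1976).

[16] S. Sternberg, Amer. J. Math. **80**, 623 (1958); F. Takens, Topology **10**, 133 (1971).

[17] J. A. Yorke and K. T. Alligood, Bull. Amer. Math. Soc. **9**, 319 (1983); Commun. Math. Phys. **101**, 305 (1985).

[18] P. Berger, Astérisque **410** (2019); arXiv:0903.1473.

[19] Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).

[20] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).

[21] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), Secs. 4.6 and 7.4.

[22] W. Tucker, Found. Comput. Math. **2**, 53 (2002).

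[23] V. Araújo, M. J. Pacifico, E. R. Pujals, and M. Viana, Trans. Amer. Math. Soc. **361**, 2431 (2009).
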